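\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sE{{\mathcal E}}
\newcommand\sH{{\mathcal H}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\zed{{\mathbb Z}}
\newcommand\real{{\mathbb R}}
\newcommand\comp{{\mathbb C}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\DeclareMathOperator{\area}{area}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{Lattice Polygons and Chern Numbers of\\ Ample Vector Bundles on Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Consider a smooth projective toric surface $S$ with topological Euler
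characteristic $e$, and an ample vector bundle $\sE$ of rank $r$ on $S$. The
main theorem of Di Rocco and Sommese \cite[Theorem 3.6]{DS99} states that if
$6\cdot 2^b+1\le e\le 12\cdot 2^b$ for an integer $b\ge 0$, then $c_1(\sE)^2$ is
at least
\begin{equation}\label{DSbound}
B(r,e):=e(3r^2+2r+4br+2b-2)-12(b+1)(b+2r)-12r(r-1)+\frac{e}{2^{b-1}}-2.
\end{equation}
This article gives a short elementary proof.

What we actually show, in Theorem \ref{degree}, is the stronger inequality
$$c_1(\sE)^2\ge r^2F(e),$$
where $F(e)$ is the sum of the first $e$ terms of the sequence
$$0,\ 0,\ 1,\ 1,\ 2,\ 2,\ 4,\ 4,\ 6,\ 6,\ 9,\ 9,\ 12,\ 12,\ \ldots,$$
which lists $\lfloor m^2/4\rfloor$ twice for each $m\ge 1$. The bound
(\ref{DSbound}) follows in Corollary \ref{DS} by comparing the two expressions.
For fixed $r$, the function $B(r,e)$ has order $e\log e$, whereas $F(e)>e^3/48$.
For instance, $B(1,100)=2350.5$ and $F(100)=21450$.

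The idea is to compute $c_1(\sE)^2$ as twice the area of the polygon of
$\det\sE$. One cut through the polygon expresses this number as a sum of
determinants of pairs of edge vectors, and the triangle inequality shows that
few of these determinants can be small. The proof in \cite{DS99} relies instead
on the adjunction theory of surfaces, and follows intersection numbers through a
sequence of contractions. (For polygons, adjunction corresponds to the peeling
process of Haase and Schicho \cite{HS09}.) We need no adjunction theory, no
contractions, and not even the canonical class.

The area of a convex lattice polygon with $e$ edges has been much studied, and
its cubic growth is not new. That growth is due to Andrews \cite{A63}; see
B\'ar\'any and Tokushige \cite{BT04} for the asymptotics. The approach through
sums of determinants of edge vectors goes back to Simpson \cite{S90}, and Cai
\cite{C97} used it to obtain the lower bound $e^3/1152+O(e^2)$. The lower bound
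$e^3/8\pi^2$ of Rabinowitz \cite{R93} is better than ours for $r=1$ and large
$e$. However, (\ref{DSbound}) leaves no room for small $e$: at $e=8$
Rabinowitz's bound gives $c_1^2\ge 13$, while $B(1,8)=14$. Our contribution is
the count in Lemma \ref{count}, which takes a few lines and is accurate enough
for every $r$ and $e$. None of these earlier estimates is used.

In Theorem \ref{second} we apply Bogomolov's inequality to deduce that
$c_2(\sE)\ge\binom r2F(e)$. This contains the rank two bound of
\cite[Theorem 3.9]{DS99}, and it proves the extension to every rank conjectured
in \cite[Remark 3.10]{DS99}. Combining the Harder--Narasimhan filtration with
Bogomolov's inequality and the Hodge index theorem is a standard technique. On
toric varieties it was recently used by Yu \cite{Y26} to bound $c_2$ for bundles
with prescribed splitting on the invariant curves. We do not revisit the
separate list of exceptional rank two bundles in \cite[Table 1]{DS99}, all of
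which have $e\le 6$.

\section{Background material}\label{background}
Throughout, $S$ is a smooth projective toric surface over $\comp$, and $e$ is
its topological Euler characteristic. A vector of $\zed^2$ is {\em primitive} if
its coordinates are coprime. An edge vector of a lattice polygon is a positive
integer multiple of a primitive vector, and this integer is the {\em lattice
length} of the edge.

We use the following textbook facts; see \cite[\S\S 3.1, 3.2, 3.4, 5.3]{F93} and
\cite[Theorem 6.3.13]{CLS11}.
\begin{enumerate}
\item $S$ has exactly $e$ irreducible invariant curves $D_1,\ldots,D_e$, and
each is isomorphic to $\pn 1$.
\item A line bundle $L$ is ample if and only if $L\cdot D_i>0$ for all $i$.
\item An ample line bundle $L$ determines a convex lattice polygon
$P_L\subset\real^2$ with $e$ edges. Their lattice lengths are the numbers
$L\cdot D_i$, and $L^2=2\area(P_L)$.
\end{enumerate}

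As in \cite[Lemma 1.5]{DS99}, the rank enters through restriction to the $D_i$.

\begin{lemma}\label{edges}
If $\sE$ is an ample vector bundle of rank $r$ on $S$, then
$\det\sE\cdot D_i\ge r$ for all $i$.
\end{lemma}
\proof On $D_i\cong\pn 1$ the bundle $\sE$ splits into $r$ line bundles. Each is
ample, and so has degree at least one. \qed

\section{The area of a lattice polygon}\label{polygons}
This section contains the substance of the proof. Define a nondecreasing sequence
and its partial sums by
$$a_{2m-1}=a_{2m}:=\lfloor m^2/4\rfloor\quad(m\ge 1),\qquad
F(e):=a_1+\cdots+a_e.$$

\begin{lemma}\label{count}
Let $v_1,\ldots,v_k\in\zed^2$ be primitive and pairwise linearly independent.
Then
$$\sum_{i<j}|\det(v_i,v_j)|\ge\sum_{m=1}^k\lfloor m^2/4\rfloor.$$
\end{lemma}
\proof Order the vectors by Euclidean length, so that $|v_1|\le\cdots\le|v_k|$.
Fix $m$, and for $i<m$ choose $u_i=\pm v_i$ with $\det(u_i,v_m)>0$. Since $v_m$
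is primitive, two of the $u_i$ with the same determinant differ by a nonzero
integer multiple of $v_m$. If three had the same determinant, two of them would
therefore be at distance at least $2|v_m|$. This is impossible, because linear
independence gives
$$|u_i-u_j|<|u_i|+|u_j|\le 2|v_m|.$$
So each positive integer occurs at most twice among the $\det(u_i,v_m)$, and
$$\sum_{i<m}|\det(v_i,v_m)|\ge
\underbrace{1+1+2+2+3+\cdots}_{m-1\text{ terms}}=\lfloor m^2/4\rfloor.$$
Now sum over $m$. \qed

\begin{proposition}\label{area}
Let $P$ be a convex lattice polygon with $e$ edges, each of lattice length at
least $t>0$. Then $2\area(P)\ge t^2F(e)$.
\end{proposition}
\proof Choose a linear form $\lambda$ that is constant on no edge. The two
vertices where $\lambda$ is smallest and largest divide the boundary into arcs
with $k$ and $e-k$ edges. The segment joining these vertices cuts $P$ into two
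corresponding pieces. (If an arc is a single edge, its piece has area zero.)

Let $w_1,\ldots,w_k$ be the edge vectors of the first arc, traversed
counterclockwise. The numbers $\lambda(w_i)$ all have the same sign, so the
$w_i$ turn counterclockwise within an open half plane. Hence $\det(w_i,w_j)>0$
for $i<j$. Write $w_i=t_iv_i$ with $v_i$ primitive and $t_i\ge t$. Triangulating
from the initial vertex of the arc, we find that twice the area of the first
piece is
\begin{align*}
\sum_{j=2}^k\det(w_1+\cdots+w_{j-1},w_j)
&=\sum_{i<j}t_it_j\det(v_i,v_j)\\
&\ge t^2(a_1+a_3+\cdots+a_{2k-1}),
\end{align*}
by Lemma \ref{count}. In the same way, twice the area of the second piece is at
least $t^2(a_2+a_4+\cdots+a_{2(e-k)})$. Together the two sums contain $e$ terms
of the nondecreasing sequence $(a_n)$, with distinct indices. These terms add up
to at least $F(e)$. \qed

\begin{remark}
For determinant one, the count in Lemma \ref{count} is the classical fact that a
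fraction has at most two parents in the Farey tree. The sum in the lemma is also
the crossing number of a system of $k$ simple closed curves on a torus. J\"org
\cite{J24} determines its minimum for $k\le 6$.
\end{remark}

\section{Lower bounds for $c_1(\sE)^2$ and $c_2(\sE)$}\label{bounds}
We now return to the surface $S$. By Proposition \ref{area} and facts 2 and 3 of
\S\ref{background}, every line bundle $L$ on $S$ satisfies
\begin{equation}\label{line}
L\cdot D_i\ge t>0\ \text{ for all } i\quad\Longrightarrow\quad L^2\ge t^2F(e).
\end{equation}

\begin{theorem}\label{degree}
Let $\sE$ be an ample vector bundle of rank $r$ on a smooth projective toric
surface with Euler characteristic $e$. Then
$$c_1(\sE)^2\ge r^2F(e)>\frac{r^2e^3}{48}.$$
\end{theorem}
\proof By Lemma \ref{edges}, we can apply (\ref{line}) with $L=\det\sE$ and
$t=r$. The inequality $F(e)>e^3/48$ holds for $e=3,4$. It follows for larger $e$
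by induction, since $a_n\ge(n^2-4)/16\ge(n^3-(n-1)^3)/48$ for $n\ge 5$. \qed

The theorem of Di Rocco and Sommese is now a matter of arithmetic.

\begin{corollary}\label{DS}
If moreover $6\cdot 2^b+1\le e\le 12\cdot 2^b$ for an integer $b\ge 0$, then
$$c_1(\sE)^2\ge r^2F(e)\ge B(r,e).$$
\end{corollary}
\proof Collecting the powers of $r$ in (\ref{DSbound}) gives
\begin{equation}\label{collected}
B=(3e-12)r^2+(4b+2)(e-6)r+\bigl[(2b-2+2^{1-b})e-12b(b+1)-2\bigr].
\end{equation}
We have $F(7)=10$, $F(8)=14$ and $F(13)=56$. Also $a_n\ge 6$ for $n>8$, and
$a_n\ge 12$ for $n>13$.

Let $b=0$. If $e=7$, then $B=10r^2-(r-1)^2-1<r^2F(7)$. If $e\ge 8$, then
$$B=14r^2-2(r-1)^2+(e-8)(3r^2+2r)\le r^2\bigl(14+5(e-8)\bigr)\le r^2F(e).$$

Let $b=1$, so that $e\ge 13$. Then
\begin{align*}
B&=56r^2-(r-1)(29r-13)+(e-13)(3r^2+6r+1)\\
&\le r^2\bigl(56+10(e-13)\bigr)\le r^2F(e).
\end{align*}

Let $b\ge 2$, so that $e\ge 25$. The three coefficients in (\ref{collected}) are
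at most $\frac72(e-6)$, $(4b+2)(e-6)$ and $(2b-\frac32)(e-6)$. Since
$6b+4\le 4\cdot 2^b<2e/3$, we get
$$\frac{B}{r^2}\le(6b+4)(e-6)<\frac{2e(e-6)}{3}
=\frac{e^3-e(e-8)(e-24)}{48}<\frac{e^3}{48}<F(e).$$
\qed

For the second Chern class we need two more standard results. Fix an ample line
bundle $\sH$, and let the slope of a torsion free sheaf $\sQ$ of rank $q>0$ be
$c_1(\sQ)\cdot\sH/q$.
\begin{itemize}
\item (Harder--Narasimhan; \cite[Theorem 1.6.7]{HL10}.) Every vector bundle on
$S$ has a filtration whose successive quotients are torsion free and slope
semistable, with decreasing slopes.
\item (Bogomolov; \cite[Theorem 3.4.1]{HL10}.) A slope semistable torsion free
sheaf $\sQ$ of rank $q$ satisfies $c_1(\sQ)^2-2c_2(\sQ)\le c_1(\sQ)^2/q$.
\end{itemize}
As in the rank two argument of \cite{DS99}, the estimate for $c_1^2$ is applied
to a quotient of $\sE$.

\begin{theorem}\label{second}
Let $\sE$ be an ample vector bundle of rank $r$ on a smooth projective toric
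surface with Euler characteristic $e$. Then
$$c_2(\sE)\ge\binom r2F(e).$$
In particular, $c_2(\sE)\ge\frac{r-1}{2r}B(r,e)$ when $e\ge 7$.
\end{theorem}
\proof Take $\sH:=\det\sE$ and $h:=\sqrt{\sH^2}$. Let $\sQ_1,\ldots,\sQ_s$ be the
successive quotients of the Harder--Narasimhan filtration of $\sE$, with ranks
$r_1,\ldots,r_s$. Put $x_j:=c_1(\sQ_j)\cdot\sH/(r_jh)$. Then $x_1>\cdots>x_s$ and
$\sum r_jx_j=h$, and the Hodge index theorem gives $c_1(\sQ_j)^2\le r_j^2x_j^2$.

The sheaf $\sQ_s$ is a quotient of $\sE$, and it is locally free outside a finite
set. The surjection $\bigwedge^{r_s}\sE\to\det\sQ_s$ defined outside this set
extends to a homomorphism on $S$, which is nonzero on every $D_i$. On $D_i$ the
bundle $\bigwedge^{r_s}\sE$ is a sum of line bundles of degree at least $r_s$, so
$\det\sQ_s\cdot D_i\ge r_s$. Thus $\det\sQ_s$ is ample and $x_s>0$. By
(\ref{line}),
$$x_s^2\ge c_1(\sQ_s)^2/r_s^2\ge F(e).$$

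Since $c_1^2-2c_2$ is additive in exact sequences, Bogomolov's inequality yields
$$h^2-2c_2(\sE)\le\sum_j\frac{c_1(\sQ_j)^2}{r_j}\le\sum_jr_jx_j^2.$$
Substituting $h=\sum r_jx_j$, we obtain
$$2c_2(\sE)\ge\sum_jr_j(r_j-1)x_j^2+\sum_{i\ne j}r_ir_jx_ix_j
\ge r(r-1)x_s^2\ge r(r-1)F(e).$$
The last assertion follows from Corollary \ref{DS}. \qed

\begin{remark}
The last assertion of Theorem \ref{second} is the conjecture of
\cite[Remark 3.10]{DS99}. For $r=2$ it reads
$$c_2(\sE)\ge-3(b+2)(b+3)+\frac{5b+7}{2}e+\frac{e}{2^{b+1}}-\frac12,$$
which is \cite[Theorem 3.9]{DS99}.
\end{remark}

\begin{remark}
For $\sE=L^{\oplus r}$ we have $c_1(\sE)^2=r^2L^2$ and
$c_2(\sE)=\binom r2L^2$. Hence the bounds $r^2F(e)$ and $\binom r2F(e)$ are
attained in every rank when $e=3,4,6,8$, where $F(e)=1,2,6,14$. For $P_L$ take,
respectively, the unit triangle, the unit square, the square $[0,2]^2$ with unit
triangles removed at two opposite corners, and the square $[0,3]^2$ with unit
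triangles removed at all four corners.
\end{remark}

\end{document}
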